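# Scattering for the quadratic NLS system in $\mathbb R^5$: a short proof without concentration compactness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $\kappa>0$ and consider, for $w=(u,v):\mathbb R\times\mathbb R^5\to\mathbb C^2$,
$$
i\partial_tu+\Delta u=v\bar u,\qquad i\partial_tv+\kappa\Delta v=u^2,\qquad w(0)=w_0\in H^1. \tag{1}
$$
Set
$$
M=\|u\|_2^2+\|v\|_2^2,\qquad L=\|\nabla u\|_2^2+\tfrac\kappa2\|\nabla v\|_2^2,\qquad N=\operatorname{Re}\int\bar vu^2\,dx,
$$
and $E=L+N$, $K=L+\frac54N$. Thus $5E=L+4K$. Let $Q=(\phi,\psi)$ be a ground state of
$$
-\phi+\Delta\phi=\phi\psi,\qquad -2\psi+\kappa\Delta\psi=\phi^2,
$$
and put $\Lambda=M(Q)E(Q)$. Write $U(t)=\operatorname{diag}(e^{it\Delta},e^{i\kappa t\Delta})$ and $F(w)=(v\bar u,u^2)$.

**Theorem.** *Let $\kappa>0$, and let $w_0\in H^1$ satisfy $M(w_0)E(w_0)<\Lambda$ and $K(w_0)\ge0$. Then the solution of (1) is global, and there are $w_\pm\in H^1$ such that $\|w(t)-U(t)w_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

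### Previous results

Hamano [H] proved the theorem in the Galilean invariant case $\kappa=1/2$. Meng and Xu [MX] reproved that case by the method of Dodson and Murphy [DM]. Wang and Yang [WY] used the same method for $\kappa$ in a data-dependent neighbourhood of $1/2$. Hamano, Inui and Nishimura [HIN] treated radial data for $\kappa\ne1/2$.

The full theorem is due to Inui and Nishimura [IN], and theirs is the only proof of it that I know. It takes from [HIN] a minimal nonscattering solution, constructed by profile decomposition and perturbation theory, and an asymptotic formula for the centre of that solution. It then excludes this solution by a virial identity orthogonal to the conserved momentum, following Pausader [P].

### What is new

We give a direct proof. It uses no profile decomposition, perturbation theory, minimal solution, centre tracking or Galilean transformation, and it treats all $\kappa$ and all momenta at once.

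The new device is to take the virial almost orthogonal to the **local** momentum in a ball of radius $R$. This direction depends on time and on the ball. However, the local momentum changes only through a boundary flux carrying a factor $R^{-1}$, which cancels the size $R$ of the virial. Varying the direction therefore costs only a boundary term, and boundary terms become small on averaging over $R$. This yields, for every solution in the theorem, the new a priori estimate
$$
\frac1T\int_0^T\|w(t)\|_3^{45}\,dt\lesssim(\log T)^{-1/2}\qquad(T\ge4). \tag{2}
$$
Scattering follows from (2) and Duhamel's formula.

Several ideas are borrowed, and each is proved here in the form needed. The orthogonal virial comes from [P, IN], and the transverse scaling in Lemma 1 from [IN]. Integrating a virial against the mass density is the interaction Morawetz idea of [CKSTT], and averaging over radii is as in [DM]. The splitting of the Duhamel integral in Section 4 is classical [LS, T].

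### Facts used without proof

Besides the Hölder and Sobolev inequalities, we use three standard facts.

**(A) Local theory** [HOT]. Problem (1) has a unique maximal solution $w\in C(I;H^1)\cap L^2_{\rm loc}(I;W^{1,10/3})$. It conserves $M$ and $E$, and $I=\mathbb R$ if $w$ is bounded in $H^1$.

**(B) Linear estimates.** For $2\le r\le\infty$, we have $\|U(t)g\|_r\lesssim|t|^{-5(1/2-1/r)}\|g\|_{r'}$. On any interval containing $t_0$, the function $z(t)=U(t-t_0)g-i\int_{t_0}^tU(t-s)h(s)\,ds$ satisfies the Strichartz estimate [KT]
$$
\|z\|_{L^\infty H^1}+\|z\|_{L^2W^{1,10/3}}\lesssim\|g\|_{H^1}+\|h\|_{L^2W^{1,10/7}}.
$$

**(C) Variational characterization of the ground state** [H, HIN]. We have $K(Q)=0$, and $Q$ minimizes $E+M$ among nonzero pairs $g\in H^1$ with $K(g)=0$.

We assume $w_0\ne0$ and write $M_0=M(w_0)$, $E_0=E(w_0)$. Constants depend only on $\kappa$, $M_0$ and $E_0$.

## 2. Coercivity

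For a unit vector $e\in\mathbb R^5$ and a pair $g=(g_1,g_2)\in H^1$, let
$$
L_e(g)=\|e\cdot\nabla g_1\|_2^2+\tfrac\kappa2\|e\cdot\nabla g_2\|_2^2,\qquad L_e^\perp(g)=L(g)-L_e(g).
$$
Both are positive if $g\neq0$, because a nonzero $L^2$ function cannot be constant along a direction. Let $e_1,\dots,e_5$ be the standard basis.

**Lemma 1.** *For every pair $g\in H^1$ and every unit vector $e$,*
$$
|N(g)|\le\Big(\frac{M(g)L_e(g)}{\Lambda}\Big)^{1/4}L_e^\perp(g). \tag{3}
$$

*Proof.* Suppose first that $h\ne0$ and $K(h)=0$. Then $E(h)=L(h)/5>0$. In particular, $\Lambda>0$. The scaling $h\mapsto\alpha^2h(\alpha\,\cdot)$ multiplies $E$ and $K$ by $\alpha$, and $M$ by $\alpha^{-1}$. So (C) gives
$$
2\sqrt{M(h)E(h)}=\min_{\alpha>0}\big(\alpha E(h)+\alpha^{-1}M(h)\big)\ge E(Q)+M(Q)\ge2\sqrt\Lambda. \tag{4}
$$

To prove (3), we may assume $N(g)\neq0$. After a rotation, and a change of sign of $g_2$ if necessary, we have $e=e_1$ and $N(g)<0$. Put
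$$
h(x_1,x')=a\lambda^2g(x_1,\lambda x'),\qquad x'\in\mathbb R^4,\qquad a=L_e^\perp(g)/|N(g)|.
$$
Then $L_e^\perp(h)=-N(h)=a^2\lambda^2L_e^\perp(g)$, and
$$
M(h)=a^2M(g),\qquad E(h)=a^2L_e(g),\qquad K(h)=a^2\big(L_e(g)-\tfrac14\lambda^2L_e^\perp(g)\big).
$$
Choose $\lambda>0$ so that $K(h)=0$. Then (4) gives $a^4M(g)L_e(g)\ge\Lambda$, which is (3). ∎

**Lemma 2.** *The solution is global and bounded in $H^1$. Moreover, $L_e(w(t))\le E_0$ for all $t$ and all unit vectors $e$.*

*Proof.* If $M_0L_e(w(t))<\Lambda$, then (3) gives
$$
E_0-L_e(w(t))=L_e^\perp(w(t))+N(w(t))\ge0.
$$
Since $M_0E_0<\Lambda$, it follows that
$$
\{(t,e):M_0L_e(w(t))<\Lambda\}=\{(t,e):L_e(w(t))\le E_0\}.
$$
This set is therefore open and closed in the connected space $I\times\mathbb S^4$. It is nonempty, because $\sum_{k=1}^5L_{e_k}(w_0)=5E_0-4K(w_0)\le5E_0$. So it is the whole space. Hence $L(w(t))\le5E_0$, and $I=\mathbb R$ by (A). ∎

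Define the stress matrix of a pair $g$ by
$$
\sigma_{jk}(g)=\operatorname{Re}\Big(\partial_j\bar g_1\partial_kg_1+\tfrac\kappa2\partial_j\bar g_2\partial_kg_2+\tfrac14\delta_{jk}\,\bar g_2g_1^2\Big),\qquad \Sigma(g)=\int\sigma(g)\,dx.
$$
With the notation $A:B=\sum_{j,k}A_{jk}B_{jk}$, we have
$$
(\mathrm{Id}-e\otimes e):\Sigma(g)=L_e^\perp(g)+N(g). \tag{5}
$$
Fix a smooth function $\chi:\mathbb R^5\to[0,1]$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put
$$
\chi_{R,y}(x)=\chi\Big(\frac{x-y}R\Big),\qquad m(t,y)=\int_{|x-y|\le3}|w(t,x)|^3\,dx.
$$

**Lemma 3.** *There are $R_0\ge3$ and $c>0$ such that, for all $R\ge R_0$, all $(t,y)$, and all $\zeta\in\mathbb R^5$ with $|\zeta|\le1$,*
$$
(\mathrm{Id}-\zeta\otimes\zeta):\Sigma(\chi_{R,y}w(t))\ge c\,m(t,y).
$$

*Proof.* Let $g=\chi_{R,y}w(t)$, and fix $\theta\in(0,1)$ with $M_0E_0<\theta^4\Lambda$. We have $M(g)\le M_0$, and Lemma 2 gives $L_e(g)\le E_0+C/R$ for every unit vector $e$. So if $R_0$ is large, (3) gives
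$$
L_e^\perp(g)+N(g)\ge(1-\theta)L_e^\perp(g).
$$
Next apply (3) to the pair $(|g|,|g|)$. Each directional derivative of $|g|$ is bounded in modulus by that of $g$, and $\|g\|_{H^1}\lesssim1$. Hence
$$
m(t,y)\le\|g\|_3^3\lesssim L_e^\perp(g).
$$
By (5), this proves the lemma for $|\zeta|=1$. In general, write $\zeta=|\zeta|e$ and
$$
\mathrm{Id}-\zeta\otimes\zeta=|\zeta|^2(\mathrm{Id}-e\otimes e)+\frac{1-|\zeta|^2}{4}\sum_{k=1}^5(\mathrm{Id}-e_k\otimes e_k).
$$
The six coefficients are nonnegative and their sum is at least $1$, so the general case follows. ∎

## 3. The Morawetz estimate

Let
$$
\rho=|w|^2,\qquad J=2\operatorname{Im}(\bar u\nabla u+\kappa\bar v\nabla v),\qquad p=\operatorname{Im}\big(\bar u\nabla u+\tfrac12\bar v\nabla v\big).
$$
These densities and $\sigma(w)$ are bounded continuous functions of $t$ with values in $L^1$. They satisfy the usual local conservation laws in the sense of distributions:
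$$
\partial_t\rho+\operatorname{div}J=0, \tag{6}
$$
$$
\partial_tp_k=-2\sum_j\partial_j\sigma_{jk}(w)+\tfrac12\partial_k\Delta\big(|u|^2+\tfrac\kappa2|v|^2\big). \tag{7}
$$

To check these, note that $i\partial_tz+a\Delta z=h$ implies
$$
\begin{aligned}
\partial_t|z|^2&=-2a\operatorname{div}\operatorname{Im}(\bar z\nabla z)+2\operatorname{Im}(\bar zh),\\
\partial_t\operatorname{Im}(\bar z\partial_kz)&=-2a\operatorname{div}\operatorname{Re}(\nabla\bar z\,\partial_kz)+\tfrac a2\partial_k\Delta|z|^2+2\operatorname{Re}(\bar h\partial_kz)-\partial_k\operatorname{Re}(\bar zh).
\end{aligned}
$$
Mollification in $x$ justifies these identities for $z=u,v$, since $z\in C_tH^1\cap L^2_{\rm loc}W^{1,10/3}$ and $h\in C_tL^{10/7}$. The terms containing $h$ cancel in $\partial_t\rho$. In $\partial_tp_k$ they add up to $-\frac12\partial_k\operatorname{Re}(\bar vu^2)$.

The following proposition is the main step.

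**Proposition 4.** *For each integer $n\ge1$ there is a real function $G\in C^1(\mathbb R\times\mathbb R^5)$ with bounded first derivatives such that*
$$
|G|\le C2^n,\qquad|\nabla_yG|\le Cn^{-1/2},\qquad\partial_tG\ge c\,m-Cn^{-1/2}.
$$
*The constants $c,C>0$ do not depend on $n$.*

*Proof.* **Step 1: local momentum and virial.** For $R\ge R_0$, define
$$
P_k(t,y)=\int\chi_{R,y}\,p_k\,dx,\qquad V_{jk}(t,y)=\int(x-y)_j\,\chi_{R,y}\,p_k\,dx,
$$
and the boundary term
$$
b_R(t,y)=\int_{R\le|x-y|<2R}\big(|w|^2+|\nabla w|^2+|w|^3\big)\,dx.
$$
By (7), $P$ and $V$ are $C^1$ in $(t,y)$. We claim that
$$
|V|\lesssim R,\qquad|\partial_tP|+|\nabla_yP|\lesssim b_R/R, \tag{8}
$$
$$
\partial_tV=2\Sigma(\chi_{R,y}w)+O(b_R),\qquad\partial_{y_l}V_{jk}=-\delta_{jl}P_k+O(b_R). \tag{9}
$$

The bound on $V$ follows from $\|p\|_1\lesssim1$. The derivatives of $\chi_{R,y}$ of order $i\geq1$ are $O(R^{-i})$ and are supported in the annulus $R\le|x-y|\le2R$. This gives both statements about $y$-derivatives. Together with (7), it also gives the bound on $\partial_tP$.

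For $\partial_tV$, test (7) against $(x-y)_j\chi_{R,y}$. This weight equals $(x-y)_j$ on the ball $|x-y|\le R$, and its first and third derivatives are $O(1)$ on the annulus. Hence
$$
\partial_tV=2\int_{|x-y|\le R}\sigma(w)\,dx+O(b_R)=2\Sigma(\chi_{R,y}w)+O(b_R).
$$

**Step 2: removing the direction of the local momentum.** Let $\varepsilon=n^{-1/2}$ and
$$
A(\xi)=\mathrm{Id}-\frac{\xi\otimes\xi}{\varepsilon^2+|\xi|^2}\qquad(\xi\in\mathbb R^5).
$$
This matrix has the form required in Lemma 3, and
$$
|A|\lesssim1,\qquad|\nabla_\xi A|\lesssim\varepsilon^{-1},\qquad|A(\xi)\xi|=\frac{\varepsilon^2|\xi|}{\varepsilon^2+|\xi|^2}\le\varepsilon.
$$
Define
$$
G_R(t,y)=A(P(t,y)):V(t,y).
$$
Then $|G_R|\lesssim R$. By (8), a derivative in $t$ or $y$ falling on $A(P)$ contributes at most
$$
C\varepsilon^{-1}\cdot\frac{b_R}R\cdot R=C\,\frac{b_R}\varepsilon.
$$
Therefore (9) gives
$$
\partial_tG_R=2A(P):\Sigma(\chi_{R,y}w)+O(b_R/\varepsilon),\qquad\nabla_yG_R=-A(P)P+O(b_R/\varepsilon).
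$$
In particular, these derivatives are bounded. By Lemma 3 and the bound $|A(P)P|\le\varepsilon$,
$$
\partial_tG_R\ge c\,m-Cb_R/\varepsilon,\qquad|\nabla_yG_R|\le\varepsilon+Cb_R/\varepsilon. \tag{10}
$$

**Step 3: averaging over radii.** Let $R_i=2^iR_0$ and $G=\frac1n\sum_{i=0}^{n-1}G_{R_i}$. Then $|G|\lesssim2^n$. The annuli are disjoint, so at every point $(t,y)$,
$$
\sum_ib_{R_i}(t,y)\le\|w(t)\|_{H^1}^2+\|w(t)\|_3^3\lesssim1.
$$
The errors $b_{R_i}/\varepsilon$ in (10) thus have average $O(1/(n\varepsilon))=O(n^{-1/2})$, which proves the proposition. ∎

**Proof of (2).** Since $\rho,J\in C_tL^1$, and $G$ and its first derivatives are bounded, we may test (6) against $G$:
$$
\int_0^T\!\!\int\rho\,\partial_tG\,dy\,dt=\Big[\int\rho\,G\,dy\Big]_0^T-\int_0^T\!\!\int J\cdot\nabla_yG\,dy\,dt.
$$
Put $Z(t)=\int\rho(t,y)m(t,y)\,dy$. Proposition 4 with $n=\lfloor\frac12\log_2T\rfloor$ gives
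$$
\frac1T\int_0^TZ(t)\,dt\lesssim\frac{2^n}T+n^{-1/2}\lesssim(\log T)^{-1/2}.
$$

It remains to show that $\|w(t)\|_3^{45}\lesssim Z(t)$. Tile $\mathbb R^5$ by unit cubes $q$. By Hölder and Sobolev,
$$
\|w\|_{L^3(q)}\le\|w\|_{L^2(q)}^{1/6}\|w\|_{10/3}^{5/6}\lesssim\|w\|_{L^2(q)}^{1/6}.
$$
Each cube has diameter $\sqrt5<3$, so
$$
\|w\|_{L^3(q)}^{15}\lesssim\|w\|_{L^2(q)}^2\|w\|_{L^3(q)}^3\le Z.
$$
Sobolev's inequality on each cube now gives
$$
\|w\|_3^3=\sum_q\|w\|_{L^3(q)}^3\lesssim Z^{1/15}\sum_q\|w\|_{H^1(q)}^2\lesssim Z^{1/15}.\qquad∎
$$

## 4. Decay and scattering

**Lemma 5.** *The continuous function $f(t)=\|w(t)\|_3$ tends to $0$ as $t\to\infty$.*

*Proof.* Fix a large $\ell$. For $t\ge\ell$, Duhamel's formula reads
$$
w(t)=U(t)w_0+D(t)-i\int_{t-\ell}^tU(t-s)F(w(s))\,ds,
$$
where
$$
D(t)=-i\int_0^{t-\ell}U(t-s)F(w(s))\,ds=U(\ell)w(t-\ell)-U(t)w_0.
$$
Since $\|F(w)\|_1\lesssim M_0$, the first expression for $D$ and (B) give $\|D\|_\infty\lesssim\ell^{-3/2}$. The second gives $\|D\|_2\lesssim1$. Hence $\|D\|_3\lesssim\ell^{-1/2}$. Using (B) again, with $\|F(w)\|_{3/2}\lesssim f^2$, we obtain
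$$
f(t)\le\|U(t)w_0\|_3+C\ell^{-1/2}+C\int_{t-\ell}^t(t-s)^{-5/6}f(s)^2\,ds. \tag{11}
$$

The first term tends to $0$ as $t\to\infty$, by (B), the density of Schwartz functions in $H^1$, and the embedding $H^1\subset L^3$.

For $t\ge T\ge\ell$, Hölder's inequality bounds the part of the integral in (11) with $s\le T$ by
$$
\Big(\int_0^\ell\tau^{-75/86}\,d\tau\Big)^{43/45}\Big(\int_{T-\ell}^Tf^{45}\,ds\Big)^{2/45}.
$$
The first factor is finite. By (2), the second has lower limit $0$ as $T\to\infty$.

We can therefore choose $T$, depending on $\ell$, so that
$$
f(t)\le C_1\ell^{-1/2}+C_1\int_{\max(T,\,t-\ell)}^t(t-s)^{-5/6}f(s)^2\,ds\qquad\text{for all }t\ge T,
$$
with $C_1$ independent of $\ell$. Put $\eta=C_1\ell^{-1/2}$, so that $f(T)\le\eta$. If there were a first time $t>T$ with $f(t)=2\eta$, then
$$
2\eta\le\eta+6C_1\ell^{1/6}(2\eta)^2=\eta\big(1+24C_1^2\ell^{-1/3}\big).
$$
This is false for large $\ell$. Hence $\limsup_{t\to\infty}f(t)\le2C_1\ell^{-1/2}$ for every large $\ell$. ∎

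**Proof of the Theorem.** Global existence is Lemma 2. Lemma 5 and conservation of mass give $\|w(t)\|_{5/2}\to0$ as $t\to\infty$. Since $F$ is quadratic and $\frac7{10}=\frac25+\frac3{10}$,
$$
\|F(w)\|_{W^{1,10/7}}\lesssim\|w\|_{5/2}\|w\|_{W^{1,10/3}}. \tag{12}
$$
By (A), the norm $X=\|w\|_{L^2([T,T'];W^{1,10/3})}$ is finite for $T<T'<\infty$. By (B) and (12),
$$
X\le C+C\Big(\sup_{t\ge T}\|w(t)\|_{5/2}\Big)X.
$$
For large $T$, this gives $X\le2C$ for every $T'$. So (12) shows that $F(w)\in L^2([T,\infty);W^{1,10/7})$. By (B) once more,
$$
\|U(-t')w(t')-U(-t)w(t)\|_{H^1}\lesssim\|F(w)\|_{L^2([t,t'];W^{1,10/7})}\to0\qquad(t'>t\to\infty).
$$
Thus $U(-t)w(t)$ converges in $H^1$ to some $w_+$, which is forward scattering. Backward scattering follows by applying this to $\overline{w(-t)}$, which solves (1) and satisfies the same hypotheses. ∎

## References

- **[CKSTT]** J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).
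- **[DM]** B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the non-radial focusing NLS*, Math. Res. Lett. 25 (2018).
- **[H]** M. Hamano, *Global dynamics below the ground state for the quadratic Schrödinger system in 5d*, arXiv preprint (2018).
- **[HIN]** M. Hamano, T. Inui, K. Nishimura, *Scattering for the quadratic nonlinear Schrödinger system in $\mathbb R^5$ without mass-resonance condition*, Funkcial. Ekvac. 64 (2021).
- **[HOT]** N. Hayashi, T. Ozawa, K. Tanaka, *On a system of nonlinear Schrödinger equations with quadratic interaction*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013).
- **[IN]** T. Inui, K. Nishimura, *Scattering for the quadratic NLS system in $\mathbb R^5$ without mass resonance or radial symmetry*, arXiv preprint (September 2026).
- **[KT]** M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).
- **[LS]** J.-E. Lin, W. Strauss, *Decay and scattering of solutions of a nonlinear Schrödinger equation*, J. Funct. Anal. 30 (1978).
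- **[MX]** F. Meng, C. Xu, *Scattering for mass-resonance nonlinear Schrödinger system in 5D*, J. Differential Equations 275 (2021).
- **[P]** B. Pausader, *Scattering for the defocusing beam equation in low dimensions*, Indiana Univ. Math. J. 59 (2010).
- **[T]** T. Tao, *On the asymptotic behavior of large radial data for a focusing non-linear Schrödinger equation*, Dyn. Partial Differ. Equ. 1 (2004).
- **[WY]** H. Wang, Q. Yang, *Scattering for the 5D quadratic NLS system without mass-resonance*, J. Math. Phys. 60 (2019).
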